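\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Integer{\mathbb{Z}}
\def\bbC{\mathbb{C}}
\def\bbG{\mathbb{G}}
\def\bbP{\mathbb{P}}
\def\cQ{\mathcal{Q}}
\def\cI{\mathcal{I}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Classification of discrete nets in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We study nets $\Integer^N\to\bbG^d_r$ defined by a projectively invariant
condition on elementary quadrilaterals which has the symmetry of the square.
For $3(d+1)>8(r+1)$ we find all such conditions under which seven vertices of a
cube determine the eighth. They form one series, which contains Grassmannian
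Q-nets and line congruences, and all of them are multidimensionally consistent.
The bound is optimal: whenever $3(d+1)=8(r+1)$, there is a 3D system of this
kind which is not 4D consistent. For nets of lines we obtain the classification
in every dimension.
\end{abstract}

\section{Introduction}\label{s:intro}

Many classes of nets in discrete differential geometry are defined by a single
condition, imposed on all elementary quadrilaterals of the lattice. Such a
condition gives a {\em 3D system} if seven vertices of a cube determine the
eighth. The system is regarded as integrable if it is {\em multidimensionally
consistent}, that is, if the different ways of filling a cube of higher
dimension lead to the same result \cite{BS}. For nets with values in the
Grassmannian $\bbG^d_r$ of $r$-planes in $\bbP^d$, both properties are known in
the following cases:
\begin{itemize}
\item Q-nets ($r=0$, $d\ge3$), whose quadrilaterals are planar \cite{DS};
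\item line congruences ($r=1$, $d\ge4$), in which neighboring lines meet
 \cite{DSM,BS};
\item W-congruences ($r=1$, $d=3$), in which the four lines of a quadrilateral
 lie in a regulus \cite{D99,D01};
\item Grassmannian Q-nets ($d\ge4r+3$) of V.~Adler, A.~Bobenko and Yu.~Suris
 \cite{ABS}, in which the four $r$-planes lie in a $(3r+2)$-plane.
\end{itemize}
Consistent systems of related types include Q-nets over division rings
\cite{D08}, fundamental line complexes \cite{BSch} and principal binets
\cite{AT}. Each of these works treats a particular class of nets. A
classification is available for scalar equations of octahedron type
\cite{ABS12}, but we know of none for nets of subspaces.

Here we extend the theorems of \cite{ABS} from one condition to all projectively
invariant conditions which respect the symmetry of the square and allow the
neighbors of a vertex to be chosen independently (Definition \ref{def:face}).
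If
\begin{equation}\label{range}
 3(d+1)>8(r+1),
\end{equation}
then {\em every such condition which gives a 3D system is multidimensionally
consistent}. There is exactly one such system for each integer $s$ with
$1\le s\le\min(r+1,(d-r)/3)$: neighboring $r$-planes span an $(r+s)$-plane, and
quadrilaterals span an $(r+2s)$-plane. Thus for $d\ge4r+3$ there are $r+1$
systems, and the one in \cite{ABS} is the case $s=r+1$.

The formulas which we use to construct these nets are of a known type. They are
block versions of those for the vectorial fundamental transformation
\cite{DSM,D08} and for the $M$-system of A.~Bobenko and W.~Schief \cite{BSch}.
The matrix Darboux system is due to L.~Bogdanov and B.~Konopelchenko \cite{BK},
and a related block matrix model is studied in \cite{KKS}.

The main results are the classification Theorem \ref{th:class}, Theorem
\ref{th:sharp}, which shows that the statement fails whenever \eqref{range}
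turns into an equality, and Theorem \ref{th:lines}, which settles the case of
lines for all $d$. For conditions given by the dimensions of spans and
intersections, Theorem \ref{th:class} holds for all $r$ and $d$. We do not
classify general conditions with $r\ge2$ and
$\frac38\le\frac{r+1}{d+1}\le\frac58$.

\section{Multidimensional consistency of Q-nets with arbitrary steps}
\label{s:def}

We work over $\bbC$; Sections \ref{s:def} and \ref{s:darboux} are equally valid
over $\mathbb R$. Put
\[
 V=\bbC^{d+1},\qquad k=r+1,\qquad m=d-r.
\]
From now on dimensions of subspaces are those of {\em vector spaces}. So
$\bbG=\bbG^d_r$ consists of the $k$-dimensional subspaces of $V$, it has
dimension $km$, and \eqref{range} reads $3m>5k$. The {\em distance} between
$X,Y\in\bbG$ is $\delta(X,Y)=\dim(X+Y)-k$. Subscripts of $X$ denote lattice
shifts, and $i,j,l$ are distinct lattice directions. ``Generic'' refers to a
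dense Zariski open set.

\begin{definition}\label{def:net}{\bf (Q-net with steps $s_1,\dots,s_N$)}
Let $1\le s_i\le k$. A quadrilateral $(X,X_i,X_{ij},X_j)$ is called {\em flat}
if
\[
 \delta(X,X_i)=\delta(X_j,X_{ij})=s_i,\qquad
 \delta(X,X_j)=\delta(X_i,X_{ij})=s_j,
\]
and any three of its vertices span one and the same space of dimension
$k+s_i+s_j$. A map $\Integer^N\to\bbG$ with flat elementary quadrilaterals is
called a Q-net with steps $s_1,\dots,s_N$.
\end{definition}

\begin{example}
For $s_i=k$ these are the Grassmannian Q-nets, and for $k=2$, $s_i=1$ they are
line congruences. For $k=3$, $s_i=2$ we get nets of projective planes in which
neighbors have a common point and each quadrilateral lies in a $\bbP^6$.
\end{example}

As in \cite{ABS}, we use an affine chart in which $X$ is the row space of
$(x\,|\,I)$, with a $k\times m$ matrix $x$. Then $\dim(X+Y+Z+\dots)-k$ is the
dimension of the space spanned by the rows of $y-x,\ z-x,\dots$. In particular,
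$\delta(X,X_i)=s_i$ means that $x_i-x=h^iy^i$, where $h^i$ and $y^i$ are
matrices of rank $s_i$ and of sizes $k\times s_i$ and $s_i\times m$.

Given matrices $b^{ij}$ of sizes $s_i\times s_j$, let $M$ be the block matrix
with diagonal blocks $I$ and off-diagonal blocks $-b^{ij}$. For sets of indices
$J,K$ let $M_{JK}$ be the corresponding submatrix, $h^J$ the block row
$(h^i)_{i\in J}$, and $y^J$ the block column $(y^i)_{i\in J}$. Set
\begin{equation}\label{cube}
 x_J=x+h^JM_{JJ}^{-1}y^J,\qquad J\subset\{1,\dots,N\}.
\end{equation}

\begin{lemma}\label{l:cube}{\bf (Parametrization of flat quadrilaterals)}
Every flat quadrilateral in the chart is given by \eqref{cube},
$J\subset\{i,j\}$, with suitable $b^{ij},b^{ji}$. Conversely, if $m\ge s_i+s_j$
for all $i\ne j$ and $h,y,b$ are generic, then all two-dimensional faces of the
$N$-cube \eqref{cube} are flat.
\end{lemma}
\begin{proof}
In a flat quadrilateral the rows of $y^i,y^j$ are independent, and
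$x_{ij}-x=\alpha y^i+\beta y^j$. Since $X,X_j,X_{ij}$ span the whole
quadrilateral, $\rank\alpha=s_i$. The matrix
$x_{ij}-x_j=\alpha y^i+(\beta-h^j)y^j$ also has rank $s_i$, so
$\beta-h^j=\alpha b^{ij}$ for some $b^{ij}$. In the same way
$\alpha-h^i=\beta b^{ji}$. Hence $h^J=(\alpha,\beta)M_{JJ}$ for $J=\{i,j\}$, and
\begin{equation}\label{edges}
 x_{ij}-x_j=\alpha(y^i+b^{ij}y^j),\qquad x_{ij}-x_i=\beta(y^j+b^{ji}y^i).
\end{equation}
Since $X_i,X_j,X_{ij}$ span the quadrilateral, \eqref{edges} shows that
$I-b^{ij}b^{ji}$, and with it $M_{JJ}$, is invertible. This proves the first
claim.

For disjoint $J,K$, block inversion gives
\begin{multline*}
 x_{J\cup K}-x_J=(h^K-h^JM_{JJ}^{-1}M_{JK})\\
 \times(M_{KK}-M_{KJ}M_{JJ}^{-1}M_{JK})^{-1}(y^K-M_{KJ}M_{JJ}^{-1}y^J).
\end{multline*}
The $i$-th block row of the last factor does not depend on $K$. Therefore edges
of direction $i$ have length at most $s_i$, and faces of direction $(ij)$ span
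at most $k+s_i+s_j$ dimensions. Under these inequalities flatness is an open
condition. It holds at $b=0$, where $x_J=x+\sum_{i\in J}h^iy^i$.
\end{proof}

\begin{theorem}\label{th:3D}
{\bf (Q-nets with arbitrary steps form a 3D system)}
Let $m\ge s_1+s_2+s_3$. For generic $X,X_i,X_{ij}$ forming three flat faces of a
cube there is a unique $X_{123}$ which makes the other three faces flat.
\end{theorem}
\begin{proof}
Existence follows from Lemma \ref{l:cube}. Any solution lies in the three spaces
\begin{equation}\label{W}
 W_i=X_i+X_{ij}+X_{il}.
\end{equation}
Let $C_i$ be the row space of $(y^i\,|\,0)$. For generic $y$ the sum
$C_1+C_2+C_3$ is direct. At $b=0$ we have $W_i=X_{123}\oplus C_j\oplus C_l$, so
that $\dim W_1\cap W_2\cap W_3=k$. By semicontinuity the same is true for
generic $b$.
\end{proof}

\begin{theorem}\label{th:ND}{\bf (Multidimensional consistency)}
If $m\ge s_i+s_j+s_l$ for all triples of directions, then this 3D system is
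$N$-dimensionally consistent for every $N\ge4$.
\end{theorem}
\begin{proof}
Formula \eqref{cube} extends generic data $X,X_i,X_{ij}$ to an $N$-cube with
flat faces. The uniqueness argument above applies to each of its
three-dimensional faces. Hence every order of computation produces this cube.
\end{proof}

\section{Analytical description: rectangular rotation coefficients}
\label{s:darboux}

Consider a Q-net with steps $s_i$ such that
$\dim(X+X_i+X_j+X_l)=k+s_i+s_j+s_l$ at every vertex. By \eqref{edges}, the rows
of
\begin{equation}\label{lin}
 y^i_j=y^i+b^{ij}y^j
\end{equation}
form a basis of the row space of $x_{ij}-x_j$. We choose $y^i$ on the $i$-th
coordinate axis and transport it to all parallel edges by \eqref{lin}. The
result does not depend on the path. Indeed, the two values of $y^i_{jl}$ are
bases of the same space, and both are congruent to $y^i$ modulo the rows of
$y^j,y^l$. Comparing the coefficients of $y^j$ and $y^l$ in these two values, we
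find
\[
 b^{ij}_l=b^{ij}+b^{il}_jb^{lj},\qquad b^{il}_j=b^{il}+b^{ij}_lb^{jl}.
\]
Elimination of $b^{il}_j$ gives the following extension of
\cite[Theorem 3]{ABS}.

\begin{theorem}\label{th:darboux}{\bf (Discrete Darboux system)}
The rotation coefficients $b^{ij}$, which are $s_i\times s_j$ matrices, satisfy
\[
 b^{ij}_l=(b^{ij}+b^{il}b^{lj})(I-b^{jl}b^{lj})^{-1}.
\]
\end{theorem}

These equations depend on the steps only, and not on $r$ or $d$.

\section{Classification of 3D systems}\label{s:class}

A {\em corner} of step $s$, $1\le s\le\min(k,m)$, is a triple $(A,Z,B)$ with
$\delta(Z,A)=\delta(Z,B)=s$. Corners form an irreducible variety. Since $GL(V)$
has finitely many orbits on triples of subspaces, this variety has a dense open
orbit, whose elements we call {\em free} corners. For a free corner
\[
 \dim(A+Z+B)=k+\min(2s,m),\qquad \dim A\cap Z\cap B=\max(k-2s,0),
\]
and consequently
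\begin{equation}\label{corner}
 A\cap B\subset Z\ \text{ if } m\ge2s,\qquad
 Z=(Z\cap A)+(Z\cap B)\ \text{ if } k\ge2s.
\end{equation}

\begin{definition}\label{def:face}{\bf (Face condition)}
A face condition of step $s$ is a nonempty irreducible locally closed set
$\cQ\subset\bbG^4$ of quadrilaterals, invariant under $GL(V)$ and under the
symmetries of the square, such that all four corners of each member are free
corners of step $s$.
\end{definition}

The last requirement says that $X_1$ and $X_2$ are constrained only by their
distance from $X$, and that degenerate quadrilaterals have been removed. For a
free corner let $F(A,Z,B)$ be the set of all $Y$ with $(A,Z,B,Y)\in\cQ$. The
stabilizer of a corner is connected, being the group of units of an algebra.
Hence $F(A,Z,B)$ is irreducible; we denote its dimension by $f$. It follows that
the variety $\cI$ of {\em initial data} $(X,X_i,X_{ij})$, with three faces in
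$\cQ$, is irreducible. The admissible eighth vertices form the set
\[
 S=F_1\cap F_2\cap F_3,\qquad F_i=F(X_{ij},X_i,X_{il}).
\]
We say that $\cQ$ is a {\em 3D system} if $S$ is a single point for generic
initial data. It is {\em 4D consistent} if, for generic data $X,X_i,X_{ij}$ on a
4-cube, the four values of $X_{1234}$ coincide. Passing to annihilators in $V^*$
preserves these notions and exchanges $k$ and $m$, so it is enough to consider
$k\le m$.

\begin{theorem}\label{th:class}{\bf (Classification)}
Let $k\le m$ and let $\cQ$ be a face condition of step $s$. Assume at least one
of the following:
\begin{itemize}
\item[\rm(a)] $3m>5k$;
\item[\rm(b)] $m\ge2s$;
\item[\rm(c)] $\cQ$ is open in a set defined by prescribing the dimensions of
 the sums and intersections of subsets of the four vertices.
\end{itemize}
Then $\cQ$ is a 3D system if and only if $m\ge3s$ and $\cQ$ is the set of flat
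quadrilaterals with steps $s,s$ and free corners. In particular, if $\cQ$ is a
3D system, then it is multidimensionally consistent.
\end{theorem}

We first describe the possible quadrilaterals for $m\ge2s$. This is a small part
of the four subspace problem \cite{GP}, and we prove it directly. The {\em space
of relations} of a quadrilateral $(A_1,\dots,A_4)$ is the kernel $R$ of the
summation map $\bigoplus A_v\to V$. The pair $(\bigoplus A_v,R)$ determines the
quadrilateral up to $GL(V)$.

\begin{lemma}\label{l:orbits}{\bf (Quadrilaterals with free corners)}
Let $m\ge2s$. The orbit of a quadrilateral with free corners is determined by
the number $t\ge0$ such that its span has dimension $k+2s+t$. If $k\ge2s$ then
$t=0$, and if $k<2s$ then $t\le2s-k$. The closure of each orbit contains the
orbits with smaller $t$.
\end{lemma}
\begin{proof}
Put $K_v=A_v\cap A_{v+1}$, with indices modulo $4$; then $\dim K_v=k-s$.

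Let $k\ge2s$. By \eqref{corner}, $A_v=K_{v-1}+K_v$, so $t=0$. Also by
\eqref{corner}, any three vertices intersect in the same space $U$, of dimension
$k-2s$. Write $K_v=U\oplus L_v$. The sum $U+L_1+\dots+L_4$ has dimension $k+2s$
and is therefore direct. This is a normal form.

Let $k<2s$. Now $K_{v-1}\cap K_v=0$, and the spaces $K_v$ give a space
$R_0\subset R$ of dimension $4(k-s)$, generated by two-term relations. The
relations among three vertices form a space of dimension $3k-(k+2s)=2(k-s)$, so
they all lie in $R_0$. It follows that each projection
\[
 R/R_0\to A_v/(K_{v-1}\oplus K_v)
\]
is injective, since an element of its kernel is represented by a relation not
involving $A_v$. Moreover, $\dim R/R_0=2s-k-t$. Choose a complement to $R_0$ in
$R$, let $P_v$ be its projection to $A_v$, and write
$A_v=K_{v-1}\oplus K_v\oplus P_v\oplus T_v$, where $\dim T_v=t$. This is again a
normal form. Apart from the $K_v$, it is a direct sum of $2s-k-t$ quadruples of
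coplanar points, $t$ quadruples of independent points, and $m-2s-t$ unused
dimensions. Degenerating an independent quadruple to a coplanar one lowers $t$
by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
Sufficiency and consistency follow from Theorems \ref{th:3D} and \ref{th:ND}.
All corners of the generic cube \eqref{cube} are free, because this is so at
$b=0$.

For necessity, take generic initial data and let $Y\in S$. We bound the local
dimension $\dim_YS$ from below; thus we use only that $S$ has an isolated point.
Recall that the locus where a map between vector bundles of ranks $p,q$ has rank
at most $\rho\le\min(p,q)$ has codimension at most $(p-\rho)(q-\rho)$ at each of
its points.

If $m\ge2s$, then by Lemma \ref{l:orbits} the set $\cQ$ is open in the closure
of one orbit, with some parameter $t$. Near $Y$, the set $S$ is then defined by
\begin{equation}\label{schubert}
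 \delta(Y,X_{ij})\le s,\qquad \dim(Y+W_i)\le\dim W_i+t,
\end{equation}
where the spaces $W_i$ of \eqref{W} have dimension $k+2s$.

\smallskip
{\em Case 1: $k<2s\le m$.} Let $V'$ be the span of the seven given vertices and
$\dim V'=k+m'$. Then $2s+t\le m'\le3s+3t$. The connected group fixing $V'$
pointwise preserves $S$, so it fixes the isolated point $Y$. Hence
$Y\subset V'$.

We count dimensions in the Grassmannian of $V'$. Each of the first three
conditions \eqref{schubert} has codimension at most $(k-s)(m'-s)$. Where they
hold, the spaces $(Y\cap X_{ij})\oplus(Y\cap X_{il})\subset W_i$ form, near our
point, a vector bundle of rank $2(k-s)$. The remaining conditions say that the
maps
\[
 Y/\bigl((Y\cap X_{ij})\oplus(Y\cap X_{il})\bigr)\to V'/W_i
\]
have rank at most $t$. Therefore $\dim_YS\ge D(m')$, where
\[
 D(m')=km'-3(k-s)(m'-s)-3(2s-k-t)(m'-2s-t).
\]
The function $D$ is affine in $m'$. At $m'=2s+t$ it is positive, because
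$k>2(k-s)$, while $t\le s$ gives $m'\ge\frac32(m'-s)$. At the other endpoint,
expansion gives
\[
 D(3s+3t)=6t^2.
\]
Thus $D(m')\le0$ forces $t=0$ and $m\ge m'=3s$, as claimed.

\smallskip
{\em Case 2: $2s\le k\le m$.} Here $t=0$, and we have to exclude $m<3s$. In that
range generic data satisfy $X\cap X_1\cap X_2\cap X_3=0$ and
$X+X_1+X_2+X_3=V$. Let $U_i=X_i\cap X_{ij}\cap X_{il}$, a space of dimension
$k-2s$. By \eqref{corner}, $U_i\subset Y\subset W_i$. Also by \eqref{corner},
$U_1\cap U_2$ lies in $X_1\cap X_2\subset X$, and hence in
$X\cap X_{13}\subset X_3$. Dually, $W_1+W_2$ contains $X_1+X_2\supset X$, and
hence $X+X_{13}\supset X_3$. Thus $U_i\cap U_j=0$ and $W_i+W_j=V$.

The $k$-dimensional spaces between $U_1+U_2+U_3$ and $W_1\cap W_2\cap W_3$ form
a Grassmannian of dimension at least $(6s-2k)(6s-2m)$. On it, the condition
$\delta(Y,X_{ij})\le s$ says that the map
\[
 Y/(U_i\oplus U_j)\to(W_i\cap W_j)/X_{ij},
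\]
between spaces of dimensions $4s-k$ and $4s-m$, has rank at most $s$. This has
codimension at most $(3s-k)(3s-m)$. Hence $\dim_YS\ge(3s-k)(3s-m)>0$, a
contradiction.

\smallskip
{\em Case 3: $k\le m<2s$.} The set $E_{ij}=\{Y:\delta(Y,X_{ij})=s\}$ is smooth
of codimension $e=(k-s)(m-s)$, with conormal space
$\Hom(V/(Y+X_{ij}),Y\cap X_{ij})$. Since $Y\cap X_{ij}\cap X_{il}=0$, any two of
these sets are transversal at $Y$. So $F_i$ has codimension $km-2e-f$ in the
manifold $E_{ij}\cap E_{il}$. All components of $E_{12}\cap E_{13}\cap E_{23}$
have dimension at least $km-3e$. Intersecting them successively with
$F_1,F_2,F_3$, each time inside the corresponding manifold, we obtain
\begin{equation}\label{bound}
 \dim_YS\ge km-3e-3(km-2e-f)=3f+3e-2km.
\end{equation}

Under assumption (c), the prescribed dimensions are already determined by the
freeness of the corners, since any three vertices have sum $V$ and intersection
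$0$. Hence $f=km-2e$, and $\dim_YS\ge km-3e>0$ because $k>2(k-s)$ and
$m>2(m-s)$.

Under assumption (a) we use the inequality
\begin{equation}\label{f}
 f\ge m(m-s).
\end{equation}
To prove it, let $Y\in F(A,Z,B)$, and let $\bar A,\bar B$ be the images of $A,B$
in $V/Y$. The endomorphisms of $V$ which vanish on $Z+B$ and take values in $A$
belong to the Lie algebra of the stabilizer of the corner. They give the space
$\Lambda\otimes\bar A\subset Y^*\otimes V/Y$ of vectors tangent to the orbit of
$Y$. Here $\Lambda$ consists of the restrictions to $Y$ of the functionals
vanishing on $Z+B$, and $\dim\Lambda=m-s$ because $Y+Z+B=V$. Exchanging $A$ and
$B$ gives another such space $\Lambda'\otimes\bar B$. Since
$\bar A+\bar B=V/Y$, reduction modulo $Y^*\otimes\bar A$ shows that the sum of
the two spaces has dimension at least $(m-s)s+(m-s)^2$. This proves \eqref{f}.
Now \eqref{bound} yields
\[
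 \dim_YS\ge m(3m-3s-2k)\ge m(3m-5k)>0.
\]
So Case 3 does not occur.
\end{proof}

\section{3D systems which are not 4D consistent}\label{s:sharp}

Our counterexamples rest on a criterion which requires no computation of a
4-cube. The {\em hexagon} around a vertex $X$ of a cube consists of the six
vertices $X_i,X_{ij}$. Let $\cQ$ be a smooth face condition of step $k\le m$
with $f=\frac23km$. Let $\Omega\subset\bbG^4$ be a nonempty open
$GL(V)$-invariant set, symmetric in the last three entries. Call a vertex
{\em regular} if, together with its three neighbors, it belongs to $\Omega$.
Assume that
\begin{itemize}
\item[(R)] a regular vertex is the only subspace which forms, with its hexagon,
 the three adjacent faces in $\cQ$.
\end{itemize}

Then the map from initial data with regular $X$ to hexagons is an injective
morphism between smooth varieties of the same dimension $6km$. Hence it is an
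open embedding. Applying this at $X$ and at $X_{123}$, we see that $\cQ$ is a 3D
system, and that a regular vertex depends holomorphically on its hexagon. For
given $X,X_1$, the vertices $X_{12},X_{13}$ of generic initial data are generic
and independent, so $X_1$ is regular. By symmetry, a generic cube is
{\em regular} at all eight vertices. Regular cubes are thus identified with a
dense open set of initial data at any one vertex. Their faces, which we call
{\em good}, form a dense open invariant subset of $\cQ$.

A {\em lift} of a vertex $X$ with some of its neighbors $X_i$ is a choice of
$X'$, making free corners $(X_i,X,X')$, and of $X'_i\in F(X_i,X,X')$. Lifts form
an irreducible variety.

\begin{lemma}\label{l:obstruction}{\bf (Obstruction to consistency)}
Suppose that there is a cube with six good faces such that
\begin{itemize}
\item[\rm(i)] $X_{123}$ is regular;
\item[\rm(ii)] $X$ can be moved along a curve, with the other seven vertices
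 fixed and all faces remaining in $\cQ$;
\item[\rm(iii)] some lift $(X',X'_1,X'_2,X'_3)$ of $(X,X_1,X_2,X_3)$ lies in
 $\Omega$.
\end{itemize}
Then $\cQ$ is not 4D consistent.
\end{lemma}
\begin{proof}
We regard the prime as the shift in the fourth direction. Take a generic lift of
$(X,X_1,X_2,X_3)$; by (iii) it lies in $\Omega$. The regular cubes built on a
good face form a dense open set of the lifts of each corner of this face. So we
obtain regular cubes on the three faces at $X$, with new vertices $X'_{ij}$, and
the maps $(X',X'_i,X'_j)\mapsto(X',X'_i,X'_{ij})$ are birational. It follows
that $(X'_i,X'_{ij},X'_{il})$ is a generic lift of $(X_i,X_{ij},X_{il})$. Hence
we also obtain regular cubes on the three faces at $X_{123}$. They give three
values of $X'_{123}$.

By (i) and the regularity of these six cubes, the whole construction is
holomorphic in a neighborhood of our point in the manifold of four-dimensional
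initial data at $X$. Suppose that $\cQ$ is 4D consistent. Then the three values
agree generically, and hence throughout the neighborhood. We get a holomorphic
map $\Phi$ to the four-dimensional initial data at the vertex $X_{123}$, which
consist of
\[
 X_{123},\quad X'_{123},\quad X_{ij},\quad X'_{ij},\quad X_i.
\]
This map is injective. Indeed, by (R) these eleven vertices determine first the
$X'_i$, from the cubes on the faces at $X_{123}$; then $X'$, from the primed
cube; and finally $X$, from the cube on any face at $X$.

An injective holomorphic map between manifolds of equal dimension has invertible
differential. Forgetting the primed vertices is a submersion, and it takes
$\Phi$ to the map $\varphi$ from three-dimensional initial data at $X$ to those
at $X_{123}$. So $d\varphi$ is surjective, and $\varphi$ is locally invertible.
But $\varphi$ is constant on the curve in (ii).
\end{proof}

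In the examples below $k<m<2k$, and free corners are the triples which span $V$
and have zero pairwise intersections. Let $R_v\subset R$ be the space of those
relations of a quadrilateral which do not involve the vertex $A_v$. Since the
other three vertices span $V$, we have $A_v\cong R/R_v$. Hence the configuration
$(R;R_1,\dots,R_4)$ determines the orbit of the quadrilateral.

\begin{theorem}\label{th:sharp}{\bf (The bound is optimal)}
If $3(d+1)=8(r+1)$, then there is a face condition in $\bbG^d_r$ which is a 3D
system and is not 4D consistent.
\end{theorem}
\begin{proof}
We have $k=3u$, $m=5u$. A free corner of step $k$ determines the $u$-dimensional
space
\begin{equation}\label{H}
 H(A,Z,B)=\{a-b:\ a\in A,\ b\in B,\ a+b\in Z\}.
\end{equation}
Let $\cQ$ consist of the quadrilaterals $(A,Z,B,Y)$ with free corners such that
$Y\supset H(A,Z,B)$. Equivalently, there are $u$-tuples of vectors
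$\alpha,\beta$, jointly independent, such that the four vertices contain
\begin{equation}\label{tuples}
 \alpha,\quad\alpha+\beta,\quad\beta,\quad\beta-\alpha
\end{equation}
respectively. The substitutions $(\alpha,\beta)\mapsto(\beta,\alpha)$ and
$(\alpha,\beta)\mapsto(\alpha+\beta,\beta-\alpha)$ show that $\cQ$ has the
symmetry of the square. The spaces $R_v$ consist of the three-term relations
among \eqref{tuples}, so $\cQ$ is a single orbit. The set $F(A,Z,B)$ is open in
the Grassmannian of $2u$-dimensional subspaces of $V/H$, so
$f=10u^2=\frac23km$.

Let $\Omega$ be the set where the corners at $X$ are free and $X$ is the direct
sum of the three spaces $X\cap(X_i+X_j)$. In a cube these spaces equal
$H(X_i,X_{ij},X_j)$, so (R) holds. The following construction shows that $\cQ$
and $\Omega$ are nonempty and provides the cube for Lemma \ref{l:obstruction}.
Its faces are good because $\cQ$ is a single orbit.

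For each of the six faces $\sigma$ take a space $L_\sigma$ with basis
$\alpha_\sigma,\beta_\sigma$, and assign the tuples \eqref{tuples} to the
vertices of $\sigma$ in cyclic order. In $L=\bigoplus L_\sigma$, attach to each
vertex the span of its three tuples. Any two tuples of a face span $L_\sigma$.
Hence one, two or three vertices of a face span $3u$, $6u$ or $8u$ dimensions.

Let $\tilde X$ be the space at the initial vertex, and let
$\Gamma\subset\tilde X$ be the $u$-dimensional span of the sum of its three
tuples. Consider any set of other vertices lying in a common face. One of the
three faces at $\tilde X$ contains at most one of them, so their span meets
$\Gamma$ trivially. Now pass to $(L/\Gamma)\oplus\bbC^u$, take the images of the
other seven vertices, and replace $\tilde X$ by
$(\tilde X/\Gamma)\oplus\bbC^u$. The dimensions $3u,6u,8u$ are unchanged, and
they are also preserved by a generic linear map to $V=\bbC^{8u}$. We get a cube
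with faces in $\cQ$. The vertex $X_{123}$ is spanned by its three tuples, which
gives (i). The three tuples at $X$ span only $2u$ dimensions, which gives (ii).

For (iii), split a basis of $X$ into $u$-tuples $\xi_1,\xi_2,\xi_3$, choose
generic $u$-tuples $\eta_i$ in $X_i$, and let $X'$ be spanned by the three
tuples $\xi_i-\eta_i$. The $\eta_i$ are jointly independent modulo $X$, and
$\eta_j,\eta_l$ give a basis of $V/(X+X_i)$. So the corners $(X_i,X,X')$ are
free. The space $H_i=H(X_i,X,X')$ is spanned by $2\eta_i-\xi_i$, which is
congruent to $\xi_i$ modulo $X'$. Thus the sum $X'+H_1+H_2+H_3$ is direct. All
such direct sums are equivalent under $GL(V)$, and a generic element of $\bbG^4$
contains one, with $H_i$ inside its $(i+1)$-st entry. Hence generic spaces
$X'_i\supset H_i$ give a lift in $\Omega$.
\end{proof}

\section{Nets of lines}\label{s:lines}

In this section points, lines and planes are projective. We identify face
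conditions which have the same closure.

\begin{theorem}\label{th:lines}{\bf (3D systems of lines)}
For $r=1$ and arbitrary $d$, the face conditions which are 3D systems are
exactly the following:
\begin{enumerate}
\item line congruences, $d\ge4$;
\item Grassmannian Q-nets of rank $1$, $d\ge7$;
\item W-congruences, $d=3$;
\item nets in which the four lines of each face have a common transversal,
 $d=4$.
\end{enumerate}
The first three are multidimensionally consistent. The fourth is not 4D
consistent.
\end{theorem}
\begin{proof}
Theorem \ref{th:class} (in the dual form if $d=2$) gives the first two systems
and leaves only $s=2$ with $d=4$ or $d=3$.

\smallskip
{\em The conditions for $d=4$.} Here $R_1,\dots,R_4$ are four distinct points of
the plane $\bbP(R)$. By irreducibility and symmetry, either generically no three
of them are collinear, or all four are always collinear. In the first case $\cQ$
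is open in $\bbG^4$ and is not a 3D system. In the second case the four lines
have a common transversal, and the orbit is determined by the cross-ratio of the
four points on it. So either $\cQ$ is condition 4, or the cross-ratio is
constant, and then harmonic by symmetry.

The harmonic condition says that $Y$ contains the point $H(A,Z,B)$ defined by
\eqref{H}. Suppose that it is a 3D system. Take generic initial data and put
$\Sigma_i=X_i+X_{i3}$ for $i=1,2$, and $\Sigma_3=X_{13}+X_{23}$. Two faces with
a common edge are chosen independently. Hence the point $p=H(X_1,X,X_2)$ lies
outside $\Sigma_1$ and $\Sigma_2$, and $X_{13}\not\subset\Sigma_2$,
$X_{23}\not\subset\Sigma_1$. The last two properties imply
$\Sigma_1\cap\Sigma_2\not\subset\Sigma_3$. Let $X_{12}$ tend to the line through
$p$ and a generic vector $w\in\Sigma_1\cap\Sigma_2$. Write $w=a_i+c_i$ with
$a_i\in X_i$, $c_i\in X_{i3}$. The three points which $X_{123}$ must contain
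tend to $w+c_1$, $w+c_2$ and $q=H(X_{13},X_3,X_{23})\subset\Sigma_3$. They are
collinear, so $c_1-c_2\in q$. But the linear map $w\mapsto c_1-c_2$ is
injective, since $X_{13}\cap X_{23}=X_1\cap X_2=0$. As
$\dim\Sigma_1\cap\Sigma_2=3$, this is a contradiction.

\smallskip
{\em Condition 4.} A free corner has a unique transversal $T(A,Z,B)$, so this
condition is smooth and $f=4=\frac23km$. Let $\Omega$ be the set where the
corners at $X$ are free and the three lines $T(X_i,X,X_j)$ also form a free
corner. Then (R) holds, because $X$ is the unique transversal of these lines. We
construct a cube for Lemma \ref{l:obstruction}; this also shows that
$\Omega\neq\emptyset$.

Let $\lambda_1,\lambda_2,\lambda_3$ be the sides of a triangle in a plane $\pi$,
and let $\mu_1,\mu_2,\mu_3$ be generic lines. Assign $\lambda_i$ and $\mu_i$ to
opposite faces. At each vertex put a line which meets the lines of its three
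faces, as follows:
\begin{itemize}
\item $O$ is a generic line in $\pi$, and $O^*=T(\mu_1,\mu_2,\mu_3)$;
\item $A_i$ joins $\lambda_j\cap\lambda_l$ to a generic point of $\mu_i$, and
 $B_i=T(\lambda_i,\mu_j,\mu_l)$.
\end{itemize}
The four lines of each face meet its transversal in distinct points. Their
cross-ratio is generic, owing to the freedom in $O$ and $A_i$. The corners are
therefore free provided that projection from the transversal gives four points
with no three collinear. Projection from $\lambda_1$ gives the image of $\pi$,
the intersection of the images of $\mu_2,\mu_3$, and a generic point on each of
these two images. Projection from $\mu_1$ gives the vertices of the
quadrilateral whose sides are the images of $\lambda_2,\lambda_3,\mu_2,\mu_3$.
So all faces belong to $\cQ$ and are good. With $X=A_1$ and $X_{123}=B_1$,
conditions (i) and (ii) hold by construction.

For (iii), take a generic hyperplane $\Sigma\supset X$ and a generic line
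$X'\subset\Sigma$. The lines $T(X_i,X,X')$ pass through the three distinct
points $X_i\cap\Sigma$, so they lie in three distinct planes through $X'$ in
$\Sigma$. Choose generic points $p_i$ on them. Configurations in a hyperplane
consisting of a line and three non-collinear points, lying in distinct planes
through this line, form a single orbit. A generic element of $\bbG^4$ gives such
a configuration when cut by a generic hyperplane through its first line. Hence
generic lines $X'_i\ni p_i$ give a lift in $\Omega$. Thus condition 4 is a 3D
system which is not 4D consistent.

\smallskip
{\em The conditions for $d=3$.} Normalize a corner to $x_1=I$, $x_2=-I$, with
$X$ the line at infinity of the chart. Then $F$ is an irreducible set of
$2\times2$ matrices $z$, invariant under conjugation and under $z\mapsto-z$. By
\eqref{bound}, $f\le2$. Non-scalar conjugacy classes have dimension $2$, so the
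closure $\bar F$ of $F$ in the chart is one of
\[
 \bbC I,\qquad \{0\},\qquad \{\tr z=0,\ \det z=\gamma\}\quad(\gamma\ne-1).
\]

The first case gives W-congruences, that is, Q-nets in the Pl\"ucker quadric. If
seven vertices of a generic cube with planar faces lie on a quadric, then so
does the eighth \cite{D99}. Hence this is a multidimensionally consistent 3D
system.

In the second case each face determines $X_{123}$ rationally, and the three
values would have to agree identically. However, for $X$ at infinity and
$(x_1,x_2,x_3)=(0,2I,6I)$ we get $(x_{12},x_{13},x_{23})=(I,3I,4I)$, and two of
the values are $\frac32I$ and $-2I$.

In the third case we use the Pl\"ucker form, normalized in the chart by
$(Y,Z)=\det(y-z)$ and $(X,Y)=1$. All members of $\cQ$ satisfy
\begin{equation}\label{pl}
 (X,X_1)(X_2,X_{12})=(X,X_2)(X_1,X_{12})
 =\tfrac{1+\gamma}4\,(X,X_{12})(X_1,X_2).
\end{equation}
For a fixed corner, these two linear equations define the linear span of
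$\bar F$ in Pl\"ucker coordinates. So at most two lines meet all lines of
$\bar F$, and they lie in the regulus through $X,X_1,X_2$. In particular, no
such line meets both $X_1$ and $X_2$.

Suppose that $\cQ$ is a 3D system. Fix generic $X,X_1,X_2,X_3$, and write
$\bar F_{ij}$ for the set $\bar F$ of the corner $(X_i,X,X_j)$. By compactness
of $\bbG$, equations \eqref{pl} for the three new faces have a solution $Y$ for
all $X_{ij}\in\bar F_{ij}$. Take $X_{12}$ generic. The function
$(X_{12},\cdot)$ is affine and non-constant on the quadric $\bar F_{13}$, and it
vanishes on a curve. Take $X_{13}$ generic on this curve, and then $X_{23}$
generic in $\bar F_{23}$. Then $X_{12}$ and $X_{13}$ are distinct intersecting
lines, both skew to $X_{23}$. The equations of the face at $X_1$ force $Y$ to
meet $X_{12}$ and $X_{13}$. Those of the other two faces then force it to meet
$X_{23}$, $X_2$ and $X_3$. But $X_{12},X_{13},X_2,X_3$ have at most two
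transversals, one through the point $X_{12}\cap X_{13}$ and one in the plane
$X_{12}+X_{13}$. So one of these meets all lines of $\bar F_{23}$ as well as
$X_2$ and $X_3$, which is impossible.
\end{proof}

\end{document}
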